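\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Spr}{{\rm Sp}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf A short calculation of the characteristic map\\
for the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Rozhkovskaya expanded in Schur polynomials the images of central
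idempotents of the Brauer algebra under a characteristic map. Their proof
rests on a calculation with the Jucys--Murphy elements and on the
Okounkov--Olshanski binomial formula. We give a short proof which needs
neither: it compares the lowest terms of two power series, one supplied by
Schur's lemma and the other by the Weyl character formula. We also evaluate
the alternating sums in their expansion, which turn out to be signed
Littlewood--Richardson coefficients.
\end{abstract}

\section{Introduction}
\label{sec:int}

The Frobenius characteristic map sends irreducible characters of the
symmetric group to Schur polynomials. It can be obtained from the Schur--Weyl
duality: one lets the character act in $(\CC^N)^{\ot m}$, multiplies by the
$m$-th tensor power of a diagonal matrix and takes the trace. Molev and
Rozhkovskaya \cite{mr} studied the same construction for the Brauer algebra,
with the matrix taken from an orthogonal or symplectic Lie algebra. The
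purpose of this note is to give a short proof of their main theorem.

Let $\Gr_N$ be one of the complex groups $\Or_{2n}$, $\Or_{2n+1}$,
$\Spr_{2n}$ with $n\geqslant1$, and set $\ve=0,\,1/2,\,1$, respectively.
We choose a basis of $\CC^N$ in which the invariant form is antidiagonal,
so that the Lie algebra of $\Gr_N$ contains the matrices
\[
Y=\diag(y_1,\dots,y_n,0,-y_n,\dots,-y_1),
\]
where the middle entry is omitted for even $N$. For a matrix $X$ we write
$X_b$ for its action in the $b$-th factor of $(\CC^N)^{\ot m}$. The operators
in this space which commute with $\Gr_N$ form the image of the Brauer algebra
$\mathcal B_m(N)$ in the orthogonal case and of $\mathcal B_m(-N)$ in the
symplectic case \cite{weyl}. The {\it characteristic map\/} takes such an
operator $A$ to the polynomial
\begin{equation}\label{ch}
\ch(A)=\frac{1}{m!}\,\tr\,A\,Y_1\dots Y_m
\end{equation}
in the variables $y_1,\dots,y_n$.

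We denote by $L(\rho)$ the irreducible representation of $\Gr_N$ labelled by
a diagram $\rho$, by $\chi_\rho$ its character and by $D(\rho)$ its dimension.
To treat all cases together, we put $\wt\mu=\mu$ in the orthogonal case and
$\wt\mu=\mu'$, the conjugate diagram, in the symplectic case.
Throughout, $\la$ is a partition of $m$ such that $\wt\la$ has at most $n$
rows. The corresponding central idempotent of the Brauer algebra acts as the
projection onto the isotypic component of type $L(\wt\la)$ in
$(\CC^N)^{\ot m}$. Let $\phi_\la$ be this projection divided by $D(\wt\la)$.

Theorem~4.1 of \cite{mr} asserts that $\ch(\phi_\la)$ vanishes for odd $m$,
while for $m=2l$
\begin{equation}\label{main}
\ch(\phi_\la)=\sum_{\nu\vdash l}\frac{s_\nu(y^2)}{C(\nu)}
\sum_{\mu\subseteq\la}(-1)^{|\mu|}\,
\frac{s_\nu(a_{\wt\mu}\,|\,a)}{H(\mu)\,H(\la/\mu)}.
\end{equation}
Here $y^2=(y_1^2,\dots,y_n^2)$, and partitions labelling Schur polynomials
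always have at most $n$ parts. If a skew diagram $\theta$ has $\dim\theta$
standard tableaux, then $H(\theta)=|\theta|!/\dim\theta$. Further,
\begin{equation}\label{cnu}
C(\nu)=\prod_{(i,j)\in\nu}2\,(n+j-i)\big(N-1+2(j-i+\ve)\big).
\end{equation}
The sequence $a$ has terms $a_i=(\ve+i-1)^2$, and for a partition $\rho$ with
at most $n$ parts
\[
a_\rho=(a_{\rho_1+n},\dots,a_{\rho_n+1})=(h_1^2,\dots,h_n^2),
\qquad h_i=\rho_i+n-i+\ve.
\]
Finally, with $x=(x_1,\dots,x_n)$ and $\De(x)=\prod_{i<j}(x_i-x_j)$, the
double Schur polynomial is
\[
s_\nu(x\,|\,a)=\det\big[(x_j-a_1)\dots(x_j-a_{\nu_i+n-i})\big]\big/\De(x);
\]
see \cite[Sec.~I.3, Example~20]{mac}. We use only the evident fact that it is
a symmetric polynomial whose top degree component is the Schur polynomial
$s_\nu(x)$.

The proof in \cite{mr}, the only one we know of, expands the trace of
$\phi_\la(Z_1-1)\dots(Z_m-1)$ for $Z\in\Gr_N$ and then uses two substantial
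results. One is a formula for partial traces of idempotents, derived there
from a resolvent identity for the Jucys--Murphy elements, a recurrence
relation and a comparison of hook products. The other is the binomial formula
of Okounkov and Olshanski \cite[Theorem~1.2]{oo2}, which brings in the double
Schur polynomials and requires a special parametrization of $Z$.

We start from the same trace. The partial traces are found by Schur's lemma,
as is customary in the theory of Markov traces; cf. \cite[Sec.~3]{lr}.
Our main observation is that the binomial formula is not needed either.
Take $Z=e^Y$ and expand only the numerator of the Weyl character formula,
using the Taylor series of $\cosh$ and $\sinh$. The denominator is common to
all the characters and does not affect the leading term. The component of
degree $m$ in the resulting identity is \eqref{main} with {\it ordinary\/}
Schur polynomials in the inner sum, and the vanishing of the components of
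smaller degree shows that they may be replaced by the double ones.

The proof is complete at the end of Sec.~\ref{subsec:mt}. In
Sec.~\ref{subsec:co} we add an evaluation of the inner sum in \eqref{main},
for which a shorter expression was left open in \cite{mr}: it is the
coefficient of $s_{\wt\la}(x)$ in $s_\nu(x_1^2,\dots,x_n^2)$. Such plethysm
coefficients also govern Nazarov's theorem on the leading terms of Capelli
elements \cite[Theorem~3.4]{naz}, whose resemblance to \eqref{main} was
noticed in \cite{mr}.

\section{Traces of idempotents}
\label{sec:tr}

Recall the classical rule for tensoring with the vector representation;
see e.g. \cite{lr}, \cite{wen}. The module $L(\rho)\ot\CC^N$ is the
multiplicity free sum of the $L(\si)$, where $\si$ is obtained from $\rho$ by
adding or removing a box, subject to $\si'_1+\si'_2\leqslant N$ in the
orthogonal case and $\si'_1\leqslant n$ in the symplectic case. Applied $m$
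times, this rule splits $(\CC^N)^{\ot m}$ into irreducible summands labelled by
sequences of diagrams. A sequence ending at $\wt\la$ adds a box at every step,
so the summands of type $L(\wt\la)$ are labelled by the standard tableaux $T$
of shape $\la$. Let $E_T$ be the projection onto such a summand along all the
others. These operators represent the usual primitive idempotents of the Brauer
algebra, and their construction gives the following properties.
\begin{itemize}
\item[(i)] $E_T$ commutes with $\Gr_N$, and its image is isomorphic to
$L(\wt\la)$.
\item[(ii)] If $U$ is the subtableau of $T$ with the entries $1,\dots,k$, then
$E_T=E_UE_TE_U$, where $E_U$ acts in the first $k$ factors.
\item[(iii)] $\sum_TE_T=D(\wt\la)\,\phi_\la$. Being an isotypic projection,
this operator commutes with the permutations of the tensor factors.
\end{itemize}

For $\mu\subseteq\la$ set
\[
w_{\la\mu}=\frac{(-1)^{|\la|-|\mu|}}{H(\mu)\,H(\la/\mu)}.
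\]
The next identity appears in \cite[Sec.~4.1]{mr}. We prove it directly from
(i)--(iii).

\begin{lem}\label{lem:tr}
For any $Z\in\Gr_N$,
\begin{equation}\label{tr}
\frac1{m!}\,\tr\,\phi_\la\,(Z_1-1)\dots(Z_m-1)
=\sum_{\mu\subseteq\la}w_{\la\mu}\,\frac{\chi_{\wt\mu}(Z)}{D(\wt\mu)}.
\end{equation}
\end{lem}

\begin{proof}
Take $T$ and $U$ as in (ii), let $\mu$ be the shape of $U$, and let $F$ be the
partial trace of $E_T$ over the last $m-k$ factors. Then $F$ commutes with
$\Gr_N$ and $F=E_UFE_U$. The image of $E_U$ in $(\CC^N)^{\ot k}$ is the
irreducible module $L(\wt\mu)$, so $F=c\,E_U$ by Schur's lemma. Taking traces
gives $c=D(\wt\la)/D(\wt\mu)$. Hence
\[
\frac{\tr\,E_T\,Z_1\dots Z_k}{D(\wt\la)}=\frac{\chi_{\wt\mu}(Z)}{D(\wt\mu)}.
\]
Now multiply out the brackets in \eqref{tr}. By (iii), each of the
$\binom mk$ products of $k$ distinct operators $Z_b$ contributes
$(-1)^{m-k}\,\tr\,\phi_\la Z_1\dots Z_k$ to the trace. A given $\mu\vdash k$
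arises from $\dim\mu\cdot\dim\la/\mu$ tableaux $T$, and
$\frac{(-1)^{m-k}}{m!}\binom mk\dim\mu\cdot\dim\la/\mu=w_{\la\mu}$.
\end{proof}

\section{Characters in exponential coordinates}
\label{sec:ch}

For a partition $\rho$ with at most $n$ parts introduce the power series
\[
B_\rho(y)=\sum_\nu\frac{s_\nu(a_\rho)\,s_\nu(y^2)}{C(\nu)},
\]
summed over all partitions $\nu$ with at most $n$ parts. Its constant term
is $1$. The following lemma is the Weyl character formula with its determinants
expanded. This way of expanding a determinant is classical
\cite[Theorem~1.2.1]{hua}; in \cite{oo2} it is applied to Jacobi polynomials.

\begin{lem}\label{lem:ch}
We have $\chi_\rho(e^Y)/D(\rho)=B_\rho(y)/B_\varnothing(y)$.
\end{lem}

\begin{proof}
Put $d=0$ for $\Or_{2n}$ and $d=1$ for the other two groups, and let
\[
R_\rho(y)=\det\big[e^{h_iy_j}+(-1)^de^{-h_iy_j}\big]_{i,j=1}^n,
\qquad h_i=\rho_i+n-i+\ve.
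\]
The Weyl formula \cite[Sec.~24.2]{fh} states that
$\chi_\rho(e^Y)=R_\rho(y)/R_\varnothing(y)$, except for $\Or_{2n}$ with
$\rho_n>0$, where this ratio has to be doubled. Since
$e^u+(-1)^de^{-u}=2\sum_{r\geqslant0}u^{2r+d}/(2r+d)!$, the Cauchy--Binet
formula gives
\[
R_\rho(y)=2^n\prod_{i=1}^n(h_iy_i)^d
\sum_{r_1>\dots>r_n\geqslant0}
\frac{\det\big[h_i^{2r_k}\big]\,\det\big[y_j^{2r_k}\big]}
{(2r_1+d)!\dots(2r_n+d)!}.
\]
Write $r_k=\nu_k+n-k$. The two determinants are then
$\De(a_\rho)\,s_\nu(a_\rho)$ and $\De(y^2)\,s_\nu(y^2)$. The factor of the box
$(i,j)$ in \eqref{cnu} equals $(2r+d)(2r+d-1)$ with $r=n+j-i$, so that
\[
C(\nu)=\prod_{k=1}^n\frac{(2r_k+d)!}{(2n-2k+d)!}.
\]
Thus $R_\rho(y)$ is a nonzero constant times
$(y_1\dots y_n)^d\,\De(y^2)\,B_\rho(y)$. It follows that $\chi_\rho(e^Y)$ is a
constant times $B_\rho(y)/B_\varnothing(y)$, and setting $y=0$ shows that this
constant is $D(\rho)$.
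\end{proof}

\section{Images of the idempotents}
\label{sec:im}

\subsection{Main theorem}
\label{subsec:mt}

Define a linear functional on symmetric polynomials in $n$ variables by
\[
W_\la(f)=\sum_{\mu\subseteq\la}w_{\la\mu}\,f(a_{\wt\mu}).
\]
Put $Z=e^Y$ in \eqref{tr} and multiply both sides by $B_\varnothing(y)$.
Since $e^Y-1=Y+\dots$ and $B_\varnothing(y)=1+\dots$, the left hand side is
$\ch(\phi_\la)$ plus terms of degree greater than $m$ in $y$. By
Lemma~\ref{lem:ch}, the right hand side is
$\sum_\mu w_{\la\mu}B_{\wt\mu}(y)$. Therefore
\begin{equation}\label{key}
\ch(\phi_\la)+(\text{terms of degree}>m)
=\sum_\nu W_\la(s_\nu)\,\frac{s_\nu(y^2)}{C(\nu)}.
\end{equation}

Only even degrees occur on the right, so $\ch(\phi_\la)=0$ for odd $m$.
For $m=2l$ the components of degree $m$ give
\begin{equation}\label{ord}
\ch(\phi_\la)=\sum_{\nu\vdash l}W_\la(s_\nu)\,\frac{s_\nu(y^2)}{C(\nu)}.
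\end{equation}
The left hand side of \eqref{key} has no terms of degree less than $m$. As the
polynomials $s_\nu(y^2)$ are linearly independent, $W_\la(s_\nu)=0$ whenever
$|\nu|<l$. In other words, $W_\la$ annihilates every symmetric polynomial of
degree less than $l$. For $\nu\vdash l$ the difference
$s_\nu(x\,|\,a)-s_\nu(x)$ is such a polynomial, so $s_\nu$ may be replaced by
$s_\nu(\,\cdot\,|\,a)$ under $W_\la$ in \eqref{ord}. This proves the theorem
of Molev and Rozhkovskaya.

\begin{thm}\label{thm:main}
Let $\la\vdash m$ have at most $n$ rows in the orthogonal case and at most $n$
columns in the symplectic case. Then $\ch(\phi_\la)=0$ for odd $m$, and for
$m=2l$
\[
\ch(\phi_\la)=\sum_{\nu\vdash l}\frac{s_\nu(y_1^2,\dots,y_n^2)}{C(\nu)}
\sum_{\mu\subseteq\la}(-1)^{|\mu|}\,
\frac{s_\nu(a_{\wt\mu}\,|\,a)}{H(\mu)\,H(\la/\mu)},
\]
where $\wt\mu=\mu$ for $\Or_N$ and $\wt\mu=\mu'$ for $\Spr_N$. \qed
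\end{thm}

\subsection{Evaluation of the coefficients}
\label{subsec:co}

We have seen that the inner sum in the theorem equals $W_\la(s_\nu)$. To
evaluate it, define integers $b_{\nu\si}$ by
\[
s_\nu(x_1^2,\dots,x_n^2)=\sum_{\si\vdash2|\nu|}b_{\nu\si}\,s_\si(x_1,\dots,x_n).
\]
The argument below is a generating function form of the binomial inversion
familiar from the theory of shifted Schur functions; cf. \cite{oo1}.

\begin{prop}\label{prop:co}
If $\la\vdash2l$ and $\nu\vdash l$, then $W_\la(s_\nu)=b_{\nu\wt\la}$.
\end{prop}

\begin{proof}
Write $p=x_1+\dots+x_n$ and $\De=\De(x)$. Iterating the Pieri rule for
multiplication by $p$, we get
\begin{equation}\label{pieri}
e^{\pm p}\,s_\rho=\sum_{\si\supseteq\rho}
\frac{(\pm1)^{|\si|-|\rho|}}{H(\si/\rho)}\,s_\si.
\end{equation}
Consider the commuting operators $\xi_i=x_i\,\partial/\partial x_i+\ve$ and put
$S=s_\nu(\xi_1^2,\dots,\xi_n^2)$. The exponents of each monomial of
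$\De\,s_\rho$ form a permutation of the numbers $\rho_i+n-i$, so $\De\,s_\rho$
is an eigenvector of $S$ with the eigenvalue $s_\nu(a_\rho)$. Using
\eqref{pieri} first for $e^p\cdot1$ and then for $e^{-p}s_\rho$, we find
\[
e^{-p}\,S\,(e^p\De)=\De\sum_\si s_\si\sum_{\rho\subseteq\si}
\frac{(-1)^{|\si|-|\rho|}\,s_\nu(a_\rho)}{H(\rho)\,H(\si/\rho)}.
\]
Since $H$ is unchanged by conjugation of diagrams, the inner sum for
$\si=\wt\la$ is $W_\la(s_\nu)$. On the other hand,
$e^{-p}\,\xi_i\,e^p=\xi_i+x_i$ and $\xi_i$ preserves degrees. Hence the left
hand side is a polynomial with the top degree component
$\De\,s_\nu(x_1^2,\dots,x_n^2)$. It remains to compare the coefficients of
$\De\,s_{\wt\la}$.
\end{proof}

By a theorem of Littlewood \cite{lit} (see also \cite{cl}), $b_{\nu\si}=0$
unless $\si$ can be tiled by dominoes. If it can, then
$b_{\nu\si}=(-1)^v\,c^{\,\nu}_{\alpha\beta}$, where $v$ is the number of
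vertical dominoes in any tiling, $(\alpha,\beta)$ is the $2$-quotient of $\si$,
and $c^{\,\nu}_{\alpha\beta}$ is the Littlewood--Richardson coefficient.
Together with \eqref{ord} and Proposition~\ref{prop:co}, this gives a formula
free of cancellations.

\begin{cor}\label{cor:lr}
If $\la$ cannot be tiled by dominoes, then $\ch(\phi_\la)=0$. Otherwise,
\[
\ch(\phi_\la)=(-1)^v\sum_{\nu\vdash m/2}
\frac{c^{\,\nu}_{\alpha\beta}}{C(\nu)}\,s_\nu(y_1^2,\dots,y_n^2),
\]
where $v$, $\alpha$ and $\beta$ are associated with the diagram $\wt\la$. \qed
\end{cor}

\begin{example}
The diagrams $(2l)$, $(1^{2l})$ and $(2^2)$ have the $2$-quotients
$\{(l),\varnothing\}$, $\{(1^l),\varnothing\}$ and $\{(1),(1)\}$, up to order.
When $\wt\la$ is one of these diagrams, $\ch(\phi_\la)$ therefore equals
\[
\frac{s_{(l)}(y^2)}{C((l))},\qquad
(-1)^l\,\frac{s_{(1^l)}(y^2)}{C((1^l))},\qquad
\frac{s_{(2)}(y^2)}{C((2))}+\frac{s_{(1^2)}(y^2)}{C((1^2))},
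\]
respectively. These values agree with those found by direct summation in
\cite[Sec.~4]{mr}.
\end{example}

\begin{thebibliography}{99}

\bibitem{cl}
C. Carr\'e and B. Leclerc,
{\it Splitting the square of a Schur function into its symmetric and
antisymmetric parts}, J. Algebraic Combin. {\bf 4} (1995), 201--231.

\bibitem{fh}
W. Fulton and J. Harris,
{\it Representation theory. A first course}, Springer, New York, 1991.

\bibitem{hua}
L. K. Hua,
{\it Harmonic analysis of functions of several complex variables in the
classical domains}, Amer. Math. Soc., Providence, RI, 1963.

\bibitem{lr}
R. Leduc and A. Ram,
{\it A ribbon Hopf algebra approach to the irreducible representations of
centralizer algebras: the Brauer, Birman--Wenzl, and type A Iwahori--Hecke
algebras}, Adv. Math. {\bf 125} (1997), 1--94.

\bibitem{lit}
D. E. Littlewood,
{\it Modular representations of symmetric groups},
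Proc. Roy. Soc. London Ser. A {\bf 209} (1951), 333--353.

\bibitem{mac}
I. G. Macdonald,
{\it Symmetric functions and Hall polynomials}, 2nd edition,
Oxford University Press, 1995.

\bibitem{mr}
A. I. Molev and N. Rozhkovskaya,
{\it Characteristic maps for the Brauer algebra},
J. Algebraic Combin. {\bf 38} (2013), 15--35; arXiv:1112.0620.

\bibitem{naz}
M. Nazarov,
{\it Capelli elements in the classical universal enveloping algebras},
Adv. Stud. Pure Math. {\bf 28} (2000), 261--285; arXiv:math/9811129.

\bibitem{oo1}
A. Okounkov and G. Olshanski,
{\it Shifted Schur functions},
St. Petersburg Math. J. {\bf 9} (1998), 239--300.

\bibitem{oo2}
A. Okounkov and G. Olshanski,
{\it Shifted Schur functions II. The binomial formula for characters of
classical groups and its applications},
Amer. Math. Soc. Transl. Ser. 2 {\bf 181} (1998), 245--271;
arXiv:q-alg/9612025.

\bibitem{wen}
H. Wenzl,
{\it On the structure of Brauer's centralizer algebras},
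Ann. of Math. {\bf 128} (1988), 173--193.

\bibitem{weyl}
H. Weyl,
{\it The classical groups. Their invariants and representations},
Princeton University Press, 1946.

\end{thebibliography}

\end{document}
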